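% Claude. Autonomous unpublished manuscript
\magnification=\magstep1
\tolerance=10000

\def\F{{\bf F}}
\def\g{{\bf g}}
\def\m{{\bf m}}
\def\n{{\bf n}}
\def\Q{{\bf Q}}
\def\Z{{\bf Z}}
\def\ad{\mathop{\rm ad}}

\proclaim A short construction of the fake monster formal group. \hfill December 2026

\bigskip

\proclaim Contents.

1.~Introduction.

Notation and terminology.

2.~A criterion for smoothness.

3.~Curves attached to the simple roots.

4.~The Hopf algebra of the fake monster Lie algebra.

5.~The Hopf algebra of the Virasoro algebra.

6.~Open problems.

\proclaim 1.~Introduction.

This paper gives a short proof of Borcherds' theorem [B99] that the
fake monster Lie algebra comes from a formal group law over the
integers. We also reprove his companion theorem for the Virasoro
algebra.

An integral form of an enveloping algebra gives a formal group law
when it has a structural basis (definition 2.1), because its dual is
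then a ring of power series. Kostant [K] constructed such forms for
semisimple Lie algebras. Tits [T] extended Kostant's forms to
Kac-Moody algebras, and Rousseau [R, section 2] gave bases for them
using twisted exponentials. The fake monster Lie algebra is not
covered by this work, as it has simple roots of norm 0. Borcherds'
result [B99, theorem 4.1] is the following.

\proclaim Theorem 4.1. Let $\m$ be the fake monster Lie algebra over
$\Q$. Then $U(\m)$ has an integral form $U^+(\m)$, which is a Hopf
algebra over $\Z$ graded by $II_{25,1}$, such that:
\item{1} It admits a structural basis.
\item{2} Its Lie ring of primitive elements is an integral form of $\m$.
\item{3} It contains Kostant's form of $U(sl_2)$ for the copy of
$sl_2(\Z)$ attached to any norm 2 vector of $II_{25,1}$.

The proof in [B99], which is the only earlier one I know of, has two
long parts. One is a theory of liftings of primitive elements, which
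starts from the structure theory of Hopf algebras over $\F_p$ and
reaches a structural basis through several nested inductions. The
other is a calculation with vertex operators, cyclic words and
symmetric functions, which serves to bound denominators. We need
neither part. Instead we observe that two commutation formulas factor
the algebra as $N_-TN_+$, where $T$ is a ring of integer valued
polynomials. The rings $N_\pm$ are spanned by finitely many monomials
in each degree, so their denominators are automatically bounded. For
such rings a structural basis can be obtained by duality, without
lifting anything. We use the Poincar\'e-Birkhoff-Witt (PBW) theorem,
the finite dimensional representations of $sl_2$, and the description
of the roots of $\m$ in [C] and [B90], on which [B99] also depends.
No result of [B99] is used.

In section 2 we show that a graded Hopf algebra generated by curves
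has a structural basis. The plan of showing that the dual has no
nilpotents mod $p$, and then comparing dimensions with characteristic
0, appears in Baker and Richter's proof of the Ditters conjecture
[B-R], and in dual form in the proof of [B99, theorem 2.12]. Both
quote a structure theorem over $\F_p$. We avoid this by
differentiating a relation of least degree, an idea that goes back to
Hopf and Borel (see [M-M, section 7]).

In section 3 we prove the factorization, by the method of Kostant and
Tits. Our curves for the norm 0 roots are among those used in [B99],
and are of the type introduced by Garland [G] for affine algebras.
In section 4 we deduce theorem 4.1, and check that the Hopf algebra we
obtain is the same as Borcherds'.

In section 5, which is not needed for theorem 4.1, we treat the
Virasoro algebra. We do not reprove the other results of [B99], such
as the ungraded smoothness criterion, the action of $U^+(\m)$ on the
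integral vertex algebra, or the integral no-ghost theorem.

\proclaim Notation and terminology.

\item{$\Delta,S,\epsilon$} The coproduct, antipode and counit.
\item{$L$} The even self dual lattice $II_{25,1}$.
\item{$\Lambda$} The Leech lattice.
\item{$\m$} The fake monster Lie algebra over $\Q$ (written
$\m\otimes\Q$ in [B99]).
\item{$\mu,\nu$} Multi-indices, that is, finitely supported functions
from a set $I$ to $\Z_{\ge0}$. We put $t^\mu=\prod t_i^{\mu(i)}$ and
$|\mu|=\sum\mu(i)$.
\item{$U(\g)$} The enveloping algebra of a Lie algebra $\g$ over $\Q$.
\item{$Y(v,z)$} A vertex operator. In the vertex algebra of a lattice
the creation operators are $h(-k)$ for $k>0$.
\medskip
\item{}{\bf Integral form} The $\Z$-span of a basis of a rational
vector space.
\item{}{\bf Primitive} Satisfying $\Delta(u)=u\otimes1+1\otimes u$.
\item{}{\bf Smooth} Having a structural basis.

\proclaim 2.~A criterion for smoothness.

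The aim of this section is theorem 2.4, which will be applied to the
positive part of the fake monster Lie algebra.

\proclaim Definition 2.1. A power series $g$ in commuting variables,
with coefficients in $U(\g)$, is group-like if its constant term is 1
and $\Delta(g)=g\otimes g$. A curve is a group-like series in one
variable. A structural basis of a subring of $U(\g)$ is a $\Z$-basis
$Z_\mu$, indexed by the multi-indices on some set, such that
$\sum Z_\mu t^\mu$ is group-like.

Products of group-like series are group-like, and so is the
exponential of a series with coefficients in $\g$ and no constant
term. If $g$ is group-like then $S(g)=g^{-1}=\sum_{k\ge0}(1-g)^k$.
So any subring $H$ of $U(\g)$ generated by the coefficients of
group-like series is a Hopf algebra over $\Z$. Its set of primitive
elements is $H\cap\g$.

For the rest of this section let $\n$ be a Lie algebra over $\Q$
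graded by the positive integers. A curve in $U(\n)$ has degree $d>0$
if its coefficient of $t^k$ has degree $kd$ for all $k$. We fix a set
of such curves, with finitely many of each degree, and we assume that
the ring $H$ generated by their coefficients spans $U(\n)$ over $\Q$.

The degree $n$ piece $H_n$ is spanned by finitely many products of
coefficients, so it is an integral form of $U(\n)_n$ of finite rank,
and $H_0=\Z$. The graded dual $A=\bigoplus_n Hom(H_n,\Z)$ is a
commutative graded ring, with product
$(\phi\psi)(u)=(\phi\otimes\psi)(\Delta u)$. Choose a homogeneous
$\Z$-basis $b_i$ $(i\in I)$ of $H\cap\n$, and let $d_i$ be the degree
of $b_i$. The quotient $H_n/(H_n\cap\n)$ is torsion free, so
$H_n\cap\n$ is a direct summand of $H_n$. We can therefore choose
$x_i\in A$ of degree $d_i$ with $x_i(b_j)=\delta_{ij}$.

\proclaim Lemma 2.2. For every prime $p$ the ring $A/pA$ has no
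nonzero nilpotent elements.

Proof. Let $g=c_1(t_1)\cdots c_k(t_k)$, where $c_1,\ldots,c_k$ is any
sequence of the given curves. As $g$ is group-like, the map
$\phi\mapsto\phi(g)$ is a ring homomorphism from
$A/pA=\bigoplus_n Hom(H_n,\F_p)$ to the integral domain
$\F_p[[t_1,\ldots,t_k]]$. So a nilpotent $\phi$ vanishes on the
coefficients of every such $g$. These coefficients span $H$, so
$\phi=0$. Lemma 2.2 is proved.

\proclaim Lemma 2.3. For every prime $p$ the images of the $x_i$ in
$A/pA$ are algebraically independent over $\F_p$.

Proof. Define $D_j$ by $(D_j\phi)(u)=\phi(ub_j)$. This is a derivation
of $A$ because $b_j$ is primitive. It lowers degrees by $d_j$, and
$(D_jx_i)(1)=\delta_{ij}$, so
$$D_jx_i=\delta_{ij}\quad\hbox{whenever $d_i\le d_j$}.$$
Give the variable $X_i$ degree $d_i$, and suppose that
$f\in\F_p[X_i:i\in I]$ is a nonzero homogeneous polynomial of least
degree with $f(x)=0$. Its degree is positive. If all its partial
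derivatives vanish then $f=f_1^p$ for some polynomial $f_1$, and
$f_1(x)=0$ by lemma 2.2. Otherwise choose $j$ with
$\partial f/\partial X_j\ne0$ and $d_j$ as large as possible. Then
$$0=D_j(f(x))=\sum_i{\partial f\over\partial X_i}(x)\,D_jx_i
={\partial f\over\partial X_j}(x).$$
In both cases we have found a nonzero relation of smaller degree.
This contradiction establishes lemma 2.3.

\proclaim Theorem 2.4. The Hopf algebra $H$ has a structural basis.

Proof. Consider the homomorphism $\Z[X_i:i\in I]\to A$ taking $X_i$ to
$x_i$. The $b_i$ form a basis of $\n$ over $\Q$, so by the PBW theorem
both sides have the same rank in each degree. So in each degree the
map is given by a square integer matrix, and by lemma 2.3 no prime
divides its determinant. Hence the monomials $x^\mu$ form a basis of
$A$. Let $Z_\mu$ be the dual basis of $H$. Then $Z_0=1$, and dualizing
$x^\nu x^{\nu'}=x^{\nu+\nu'}$ gives
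$\Delta(Z_\mu)=\sum_{\nu+\nu'=\mu}Z_\nu\otimes Z_{\nu'}$.
Theorem 2.4 is proved.

\proclaim 3.~Curves attached to the simple roots.

In this section we define three subrings $N_-$, $T$, $N_+$ of $U(\m)$
and show that their product is a ring.

Write the vectors of $L=II_{25,1}$ as $(\lambda,m,n)$, with
$\lambda\in\Lambda$, $m,n\in\Z$ and norm $\lambda^2-2mn$. Put
$$\rho=(0,0,1),\qquad r_\lambda=(\lambda,1,\lambda^2/2-1).$$
The letter $r$ will always stand for one of the norm 2 vectors
$r_\lambda$. Conway [C] showed that they are the simple roots of the
reflection group of $L$. In particular every norm 2 vector is the
image of some $r$ under a product of reflections in the $r$'s.

The Lie algebra $\m$ is the space of primary vectors of weight 1 in
the rational vertex algebra of $L$, divided by the radical of its
bilinear form. The bracket $[u,v]$ is the residue of $Y(u,z)v$. We
take the following facts from [B86] and [B90].
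\item{1} $\m$ is graded by $L$. We have $\m_0=L\otimes\Q$, and
$h\in\m_0$ acts on $\m_\alpha$ as $(h,\alpha)$. If $\alpha^2>2$ then
$\m_\alpha=0$.
\item{2} If $\alpha^2=2$ then $\m_\alpha$ and $\m_{-\alpha}$ are
spanned by the images $e_\alpha$ and $f_\alpha$ of $e^\alpha$ and
$(e^\alpha)^{-1}$, and $[e_\alpha,f_\alpha]=\alpha$. The elements
$e_\alpha,\alpha,f_\alpha$ span the $sl_2(\Z)$ attached to $\alpha$.
\item{3} If $n\ne0$ then $\m_{n\rho}$ is spanned by the images $a_n$
of the vectors $a(-1)e^{n\rho}$ for $a\in\Lambda$, and the image of
$\rho(-1)e^{n\rho}$ is 0. Here $e^{n\rho}$ means $(e^\rho)^n$.
\item{4} There is an involution $\omega$ of $\m$, equal to $-1$ on
$\m_0$, with $\omega(e_\alpha)=-f_\alpha$ and $\omega(a_n)=-a_{-n}$.
It is induced by $e^\alpha\mapsto(-1)^{\alpha^2/2}(e^\alpha)^{-1}$.
\item{5} $\m$ is a generalized Kac-Moody algebra whose simple roots
are the $r$'s and the vectors $n\rho$ for $n>0$ [B90, theorem 1]. So
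$\m=\n_-\oplus\m_0\oplus\n_+$, where $\n_+$ is the subalgebra
generated by the $e_r$ and the $a_n$ with $n>0$, and
$\n_-=\omega(\n_+)$.

The next lemma is the familiar relation between the transverse
operators of [D-D-F].

\proclaim Lemma 3.1. If $a,b\in\Lambda$ and $m,n\ne0$ then
$[a_m,b_n]=m(a,b)\delta_{m+n,0}\,\rho$.

Proof. The vector $\rho$ is orthogonal to $a$, $b$ and itself, so
$$Y(a(-1)e^{m\rho},z)\,b(-1)e^{n\rho}
=\exp\Big(m\sum_{k>0}\rho(-k){z^k\over k}\Big)
\Big({(a,b)\over z^2}+O(1)\Big)e^{(m+n)\rho}.$$
The residue is $m(a,b)\rho(-1)e^{(m+n)\rho}$, and lemma 3.1 follows
from fact 3.

For each $r$, and for each $a$ in a fixed basis of $\Lambda$, we
define curves
$$\eqalign{
E_r(t)&=\exp(te_r),\qquad
E_a(t)=\exp\Big(\sum_{n>0}a_n{t^n\over n}\Big),\cr
F_r(t)&=\exp(tf_r),\qquad
F_a(t)=\exp\Big(\sum_{n>0}a_{-n}{t^n\over n}\Big).\cr}$$
For $h\in L$ we also have the curve
$(1+t)^h=\exp(h\log(1+t))=\sum_k{h\choose k}t^k$.

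\proclaim Lemma 3.2. We have
$$\eqalign{
E_r(s)F_r(t)&=F_r\Big({t\over1+st}\Big)\,(1+st)^r\,
E_r\Big({s\over1+st}\Big),\cr
E_a(s)F_b(t)&=F_b(t)\,(1-st)^{-(a,b)\rho}\,E_a(s).\cr}$$
In all other cases a curve $E(s)$ commutes with a curve $F(t)$.

Proof. By the Baker-Campbell-Hausdorff formula, both sides of the
first equation are exponentials of series with coefficients in $sl_2$.
So it is enough to compare them in the faithful 2 dimensional
representation, where both are $\pmatrix{1+st&s\cr t&1\cr}$.

For the second equation, lemma 3.1 gives
$$[\log E_a(s),\log F_b(t)]=(a,b)\rho\sum_{n>0}{(st)^n\over n}
=-(a,b)\rho\log(1-st).$$
This commutes with both logarithms as $\rho^2=0$, so the identity
$e^Xe^Y=e^Ye^{[X,Y]}e^X$ applies.

In the other cases the brackets of the coefficients of the logarithms
have degree $r_\lambda-r_{\lambda'}$ with $\lambda\ne\lambda'$, or
$\pm(r-n\rho)$ with $n>0$. These vectors have norms
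$(\lambda-\lambda')^2\ge4$ and $2+2n\ge4$, so the brackets vanish by
fact 1. Lemma 3.2 is proved.

Let $N_+$ be the ring generated by the coefficients of the curves $E$,
and $N_-$ the ring generated by those of the curves $F$. As $\omega$
takes each $E$ to the inverse of the corresponding $F$, we have
$N_-=\omega(N_+)$.

Using the inner product we regard $U(\m_0)$ as the ring of polynomial
functions on $L$, and we let $T$ be the subring of integer valued
ones. It contains ${h\choose k}$ for all $h\in L$. If $u\in U(\m)$ has
degree $\alpha$ and $\tau\in T$ then $\tau u=u\tau'$, where $\tau'$ is
the translate of $\tau$ by $\alpha$. Translation by $\alpha$ maps $T$
onto itself, so $TN_\pm=N_\pm T$. (A product of subrings means the
$\Z$-span of the products of their elements.)

\proclaim Lemma 3.3. $M=N_-TN_+$ is a ring.

Proof. We have $N_-TM=M=MTN_+$, so it is enough to show that
$eN_-\subseteq M$ for every coefficient $e$ of a curve $E$. We prove
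by induction on $k$, for all such $e$ at once, that
$ef_1\cdots f_k\in M$ when the $f_i$ are coefficients of curves $F$.
The case $k=0$ is clear. Comparing coefficients in lemma 3.2 shows
that $ef_1$ is a finite sum of terms $f'\tau e'$, where $\tau\in T$
and $f'$, $e'$ are again single coefficients of curves $F$, $E$. By
induction $e'f_2\cdots f_k\in M$, so $ef_1\cdots f_k\in N_-TM=M$.
Lemma 3.3 is proved.

\proclaim 4.~The Hopf algebra of the fake monster Lie algebra.

We put $U^+(\m)=N_-TN_+$.

\proclaim Theorem 4.1. $U^+(\m)$ is an integral form of $U(\m)$ and a
Hopf algebra over $\Z$ graded by $II_{25,1}$, such that:
\item{1} It admits a structural basis.
\item{2} Its Lie ring of primitive elements is an integral form of $\m$.
\item{3} It contains Kostant's form of $U(sl_2)$ for the copy of
$sl_2(\Z)$ attached to any norm 2 vector of $II_{25,1}$.

Proof. Grade $\n_+$ by giving the root $(\lambda,m,n)$ degree $2m+n$.
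Then $E_{r_\lambda}$ has degree $1+\lambda^2/2$ and the 24 curves
$E_a$ have degree 1, so there are finitely many curves $E$ of each
degree. The coefficients of their logarithms generate $\n_+$ by fact
5, so $\n_+$ is positively graded and $N_+$ spans $U(\n_+)$. By
theorem 2.4, $N_+$ has a structural basis, and hence so has
$N_-=\omega(N_+)$. As $L$ is self dual, a basis $h_1,\ldots,h_{26}$ of
$L$ gives coordinates identifying $L$ with $\Z^{26}$. The products
$\prod_i{h_i\choose k_i}$ are then the standard basis of the ring $T$
of integer valued polynomials [H, 26.1]. This basis is structural, as
its generating series is $\prod_i(1+t_i)^{h_i}$.

Multiply the generating series of the bases of $N_-$, $T$ and $N_+$,
using disjoint sets of variables. The result is group-like, and its
coefficients span $U^+(\m)$. They form a basis of $U(\m)$ over $\Q$,
because $U(\m)=U(\n_-)\otimes U(\m_0)\otimes U(\n_+)$ by the PBW
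theorem. So $U^+(\m)$, which is a ring by lemma 3.3, is an integral
form of $U(\m)$ and a Hopf algebra with a structural basis. It is
graded by $L$ because it has homogeneous generators. This gives
part 1.

The primitive elements form the group $U^+(\m)\cap\m$. This is free,
being a subgroup of a free abelian group, and it contains a positive
multiple of every element of $\m$. This gives part 2.

For part 3 we use the Weyl group. By fact 1, $\ad e_r$ and $\ad f_r$
are locally nilpotent, so $\m$ is a sum of finite dimensional modules
for the $sl_2$ of $r$, and $SL_2(\Q)$ acts on it. The matrix
$\pmatrix{0&1\cr-1&0\cr}$ acts as the automorphism
$$\eqalign{\sigma_r&=\exp(\ad e_r)\exp(-\ad f_r)\exp(\ad e_r)\cr
&=\exp(-\ad f_r)\exp(\ad e_r)\exp(-\ad f_r),\cr}$$
which acts on $\m_0$ and on the set of roots as the reflection in $r$.
Conjugation by $\omega$ exchanges the two expressions, so $\sigma_r$
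commutes with $\omega$. Also $\sigma_r$ maps $U^+(\m)$ to itself,
because of the formula
$${(\ad e_r)^n\over n!}u
=\sum_{j+k=n}(-1)^k\,{e_r^j\over j!}\,u\,{e_r^k\over k!}$$
and the same formula for $f_r$.

Now let $\alpha$ have norm 2. By Conway's theorem some product
$\sigma$ of these automorphisms takes some $r$ to $\alpha$. Then
$\sigma(e_r)=qe_\alpha$ with $q\in\Q$, and applying $\omega$ gives
$\sigma(f_r)=qf_\alpha$. Taking the bracket gives $\alpha=q^2\alpha$,
so $q=\pm1$. Therefore $U^+(\m)$ contains
$e_\alpha^n/n!=\pm\sigma(e_r^n/n!)$ and
$f_\alpha^n/n!=\pm\sigma(f_r^n/n!)$ for all $n$, and these elements
generate Kostant's form. Theorem 4.1 is proved.

{\bf Remark 4.2.} Our ring is equal to the ring $U'$ of [B99, section
4], which is generated by the coefficients of the curves $E_r$, $F_r$
and $\exp(\sum_{k>0}a_{nk}t^k/k)$ for $a\in\Lambda$, $n\ne0$. The last
curve is multiplicative in $a$ by lemma 3.1, so we may take $a$ in our
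basis. If $n>0$ and we replace $t$ by $t^n$ it becomes
$\prod_{j=1}^nE_a(\zeta^jt)$, where $\zeta$ is a primitive $n$th root
of 1. So its coefficients lie in
$(N_+\otimes\Z[\zeta])\cap U(\n_+)=N_+$. The case $n<0$ follows by
applying $\omega$, so $U'\subseteq U^+(\m)$. Conversely $U'$ contains
$N_\pm$, and hence the coefficients of $(1+t)^r$ by lemma 3.2. The
$r$'s span $L$, since
$r_{\lambda+\lambda'}-r_\lambda-r_{\lambda'}+r_0=(\lambda,\lambda')\rho$,
so $U'$ also contains $T$.

\proclaim 5.~The Hopf algebra of the Virasoro algebra.

In this section we construct a Hopf algebra with the three properties
listed in [B99, theorem 5.7]. As in [B99], we get curves from changes
of coordinate and their adjoints. The theory of liftings is replaced
by an argument with tensor products of modules, of the kind used in
the proof of Kostant's theorem in [H, section 26].

Let $Vir$ be the Lie algebra over $\Q$ with a basis consisting of
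$L_n$ $(n\in\Z)$ and a central element $c/2$, where
$$[L_m,L_n]=(m-n)L_{m+n}+\delta_{m+n,0}{m+1\choose3}{c\over2}.$$
For an even self dual lattice $K$, the integral form $V_K$ of its
vertex algebra is the $\Z$-span of the coefficients of the series
$Y(e^{\alpha_1},z_1)\cdots Y(e^{\alpha_k},z_k)1$. We use the following
standard facts ([B86]; see also [M]).
\item{1} $Vir$ acts on $V_K\otimes\Q$, with $c$ acting as the even
integer $\dim K$ and $[L_n,h(-k)]=kh(n-k)$. The vector $e^\alpha$ is
primary of weight $\alpha^2/2$, so that
$$[L_n,Y(e^\alpha,z)]=\Big(z^{n+1}{d\over dz}
+(n+1){\alpha^2\over2}z^n\Big)Y(e^\alpha,z).$$
\item{2} $V_{K\oplus K'}=V_K\otimes V_{K'}$, compatibly with the
action of $Vir$.
\item{3} $V_K$ has a symmetric bilinear form for which
$(e^\alpha,e^\alpha)=1$ and $L_n$ is adjoint to $L_{-n}$. It is the
orthogonal sum of its pieces of given degree and weight, and these are
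self dual lattices of finite rank.

\proclaim Theorem 5.1. Let $U^+(Vir)$ be the ring of elements of
$U(Vir)$ that map $V_K$ into itself for every even self dual $K$. Then
$U^+(Vir)$ is an integral form of $U(Vir)$ and a Hopf algebra with a
structural basis. The $L_n$ and $c/2$ form a $\Z$-basis of its
primitive elements.

Proof. List the elements $L_n$ and $c/2$ in some order as
$b_1,b_2,\ldots$. We first find curves $C_i(t)=1+tb_i+\cdots$ with
coefficients in $U^+(Vir)$. The elements $L_0$ and $c/2$ act as
integers on each piece of $V_K$, so for them we take $(1+t)^{b_i}$.
For $n>0$ the logarithm of the substitution $z\mapsto z+tz^{n+1}$ is a
vector field $\xi=\sum_{k>0}q_kt^kz^{nk+1}d/dz$, with $q_k\in\Q$ and
$q_1=1$. Put $\eta=\sum_{k>0}q_kt^kL_{nk}$. By fact 1, $\ad\eta$ acts
on $Y(e^\alpha,z)\,dz^{\alpha^2/2}$ as the Lie derivative along $\xi$,
so
$$\exp(\eta)Y(e^\alpha,z)\exp(-\eta)
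=(1+(n+1)tz^n)^{\alpha^2/2}\,Y(e^\alpha,z+tz^{n+1}).$$
As $\exp(\eta)$ fixes 1, its coefficients preserve $V_K$, and we take
it as the curve for $L_n$. By fact 3 its adjoint
$\exp(\sum q_kt^kL_{-nk})$ will do for $L_{-n}$.

Write $Z=\sum Z_\mu t^\mu$ for the group-like series
$C_1(t_1)C_2(t_2)\cdots$. Then $Z_\mu$ lies in $U^+(Vir)$, and equals
$\prod b_i^{\mu(i)}/\mu(i)!$ modulo products of fewer than $|\mu|$
elements of $Vir$. So the $Z_\mu$ form a basis of $U(Vir)$ by the PBW
theorem, and they include the $b_i$. It only remains to show that they
span $U^+(Vir)$ over $\Z$.

Let $A$ be the $\Z$-span of the functionals $u\mapsto(v',uv)$ on
$U(Vir)$, for all $K$ and all $v,v'\in V_K$. They take integer values
on $U^+(Vir)$. By fact 2, $A$ is a ring under the product dual to
$\Delta$, and its unit $\epsilon$ comes from $K=0$. We claim that
there are $x_i\in A$ with $x_i(1)=0$ and $x_i(b_j)=\delta_{ij}$. Take
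$K=II_{1,1}$, with norm 0 vectors $\beta,\gamma$ such that
$(\beta,\gamma)=1$, and put
$$\sum_{n\ge0}v_nz^n=\exp\Big(\sum_{k>0}\gamma(-k){z^k\over k}\Big)e^\beta.$$
Up to sign the $v_n$ are the coefficients of
$Y(e^\gamma,z)e^{\beta-\gamma}$, so they lie in $V_K$. The operators
$\gamma(k)$ commute, and kill $e^\beta$ for $k>0$, so fact 1 gives
$L_nv_n=\gamma(0)e^\beta=e^\beta$ for $n>0$. For $b_i=L_n$, $L_{-n}$,
$L_0$ and $c/2$ we can therefore take $x_i(u)$ to be respectively
$$(e^\beta,uv_n),\quad(v_n,ue^\beta),\quad
(e^{\beta+\gamma},ue^{\beta+\gamma})-(1,u1),\quad(1,u1)-\epsilon(u).$$

Evaluation on $Z$ is a ring homomorphism taking $x_i$ to $t_i$ plus
terms of higher degree. Hence $x^\mu(Z_\nu)=\delta_{\mu\nu}$ whenever
$|\nu|\le|\mu|$. Suppose that $u=\sum u_\nu Z_\nu$ is in $U^+(Vir)$,
and choose $\mu$ with $u_\mu\ne0$ and $|\mu|$ maximal. Then
$u_\mu=x^\mu(u)$ is an integer. Subtracting $u_\mu Z_\mu$ and
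repeating, we find that all the $u_\nu$ are integers.
Theorem 5.1 is proved.

\proclaim 6.~Open problems.

\item{1} Borcherds asks in [B99, section 8] for a smooth integral form
of $U(\m)$ whose lattice of primitive elements is self dual. We have
not settled this. For a positive root $\alpha$ the lattice
$U^+(\m)\cap\m_\alpha$ is $N_+\cap\m_\alpha$, so it can be computed
from finitely many monomials. Is there a formula for its determinant?
\item{2} The structural basis in theorem 2.4 depends on a choice of
the $x_i$. Is there a natural choice for the ring $N_+$?

\proclaim References.

\item{[B-R]} A. Baker, B. Richter, Quasisymmetric functions from a
topological point of view, Math. Scand. 103 (2008), 208--242.
arXiv:math/0605743.
\item{[B86]} R. E. Borcherds, Vertex algebras, Kac-Moody algebras, and
the Monster, Proc. Natl. Acad. Sci. USA 83 (1986), 3068--3071.
\item{[B90]} R. E. Borcherds, The monster Lie algebra, Adv. Math. 83
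(1990), 30--47.
\item{[B99]} R. E. Borcherds, The fake monster formal group, Duke
Math. J. 100 (1999), 139--165. arXiv:math/9805123.
\item{[C]} J. H. Conway, The automorphism group of the 26-dimensional
even unimodular Lorentzian lattice, J. Algebra 80 (1983), 159--163.
\item{[D-D-F]} E. Del Giudice, P. Di Vecchia, S. Fubini, General
properties of the dual resonance model, Ann. Physics 70 (1972),
378--398.
\item{[G]} H. Garland, The arithmetic theory of loop algebras,
J. Algebra 53 (1978), 480--551.
\item{[H]} J. E. Humphreys, Introduction to Lie algebras and
representation theory, Graduate Texts in Mathematics 9, Springer, 1972.
\item{[K]} B. Kostant, Groups over $Z$, in Algebraic groups and
discontinuous subgroups, Proc. Sympos. Pure Math. 9, Amer. Math. Soc.,
1966, 90--98.
\item{[M]} R. McRae, On integral forms for vertex algebras associated
with affine Lie algebras and lattices, J. Pure Appl. Algebra 219
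(2015), 1236--1257. arXiv:1401.2505.
\item{[M-M]} J. W. Milnor, J. C. Moore, On the structure of Hopf
algebras, Ann. of Math. 81 (1965), 211--264.
\item{[R]} G. Rousseau, Groupes de Kac-Moody d\'eploy\'es sur un corps
local, II. Masures ordonn\'ees, Bull. Soc. Math. France 144 (2016),
613--692. arXiv:1009.0138.
\item{[T]} J. Tits, Uniqueness and presentation of Kac-Moody groups
over fields, J. Algebra 105 (1987), 542--573.

\bye
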